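\documentclass[journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Nonadditive Quantum Codes of Distance Four Are Polynomially Larger than Stabilizer Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much larger than the best stabilizer code can a quantum code of the same length and distance be? We show that the ratio is unbounded, already for qubits and distance four. For codes on $N$ qudits of a fixed dimension $q\ge2$ we obtain the following:
\begin{enumerate}
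\item Codes on a $D$-dimensional array which detect any three clusters of bounded size, with redundancy $\log_q N+O(\sqrt{\log N})$. The leading term is optimal. Codes of distance four are a special case.

\item Codes of any fixed distance $d\ge4$ with redundancy $(d-3)\log_q N+O(\sqrt{\log N})$, derived from a recent classical construction of Yekhanin. The leading term is optimal also for $d=5$.

\item A separation from all stabilizer codes, degenerate or not, for every prime power $q$. For qubits and large $N$, our codes of distance four have dimension at least $N^{0.088}$ times that of any stabilizer code of distance four.

\item A memoryless channel, with one error and one erasure per block, on which our codes have a strictly higher zero-error rate than any family of stabilizer codes.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Most quantum error-correcting codes in the literature are stabilizer (additive) codes~\cite{CRSS,KKKS}, the quantum counterpart of linear codes. It has been known since 1997 that other codes can be larger~\cite{RHSS}, and it is natural to ask how much is lost by the restriction to stabilizer codes. The efficiency of a code $\cQ$ on $N$ qudits of dimension $q$ is measured by its {\it redundancy} $N-\log_q\dim\cQ$. For a fixed distance $d$, the quantum Hamming bound gives redundancy at least $\lfloor\frac{d-1}{2}\rfloor\log_qN-O(1)$. Thus, the first quantity to be determined is the coefficient of $\log_qN$.

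Nonadditive codes which beat all stabilizer codes were found at distance two~\cite{RHSS,Rains,SSW} and at distance three~\cite{YCLO,GSSSZ}. For qubits the gain at these distances is at most a constant factor in the dimension, since stabilizer codes already have the optimal order of magnitude~\cite{CRSS,YBDCO}. The codes of Grassl and R\"otteler~\cite{GR} have distance eight, but they are compared with the best {\it known} stabilizer codes. To our knowledge, it was open whether the gain over all stabilizer codes on qubits can be unbounded. The optimal coefficient at distance four was not known either.

We settle both questions. The optimal coefficient at distance four is $1$ for every $q$, while for stabilizer codes it is strictly larger than $1$. The classical analog of this separation, between nonlinear and linear codes over a nonbinary alphabet, was proved recently by Yekhanin~\cite{Yek}, and our work owes much to his. In the quantum setting the separation occurs also for $q=2$, because a single qubit admits three errors, $X$, $Y$, and $Z$, whose product is a scalar.

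Our starting point is the coloring method of Etzion and Yaakobi~\cite{EY} for multidimensional bursts. In that method a small periodic code identifies the pattern of a burst, and the large part of the redundancy is spent only on its location. A graph state turns an error on one qudit into a classical burst. Hence, we can pay $\log_qN$ once for the location, rather than once for each kind of error. To pass from the correction of one burst to the detection of three, we compute the checks over the integers and use convexity.

In Section~\ref{sec:known} we give the definitions and the earlier results on which we rely. In Section~\ref{sec:classical} we construct classical arrays which detect three clusters, and in Section~\ref{sec:quantum} we turn them into quantum codes. Section~\ref{sec:bounds} contains two lower bounds on the redundancy, one for all codes and one for stabilizer codes. They are compared with the constructions in Section~\ref{sec:gap}. Section~\ref{sec:conclusion} lists the problems which remain open.

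\section{Known Constructions and Bounds}
\label{sec:known}

A {\it quantum code} is a nonzero subspace $\cQ$ of $(\C^q)^{\otimes N}$. We denote its orthogonal projector by $\Pi$. The code {\it detects} a set $T$ of positions if $\Pi E\Pi$ is a scalar multiple of $\Pi$ for every operator $E$ supported on $T$. It has {\it distance} at least $d$ if it detects every set of fewer than $d$ positions~\cite{KL}.

Let $\omega=e^{2\pi\sqrt{-1}/q}$, and for $u,y,z\in\Z_q^N$ let
$$
X^u\ket{z}=\ket{z+u},\qquad Z^y\ket{z}=\omega^{y\cdot z}\ket{z}.
$$
The operators $Z^yX^u$ with $u$ and $y$ supported on $T$ span all the operators supported on $T$, so it suffices to check detection for them. The {\it weight} of $Z^yX^u$ is the number of positions in which $u$ or $y$ is nonzero.

Logarithms without a base are natural. The parameters $q$, $d$, $D$, and $b$ are fixed, and implied constants may depend on them.

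Four earlier ideas enter our proofs.

\begin{itemize}
\item The coloring method~\cite{EY}, which builds on the burst identification codes of~\cite{AMT}. Each position receives several colors, and each coloring defines a component code. One coloring is injective on every cluster and serves to identify the pattern. The others serve to locate it.

\item Codeword stabilized codes~\cite{CSSZ,LYGG}, in which a graph state and a classical code define a quantum code. When the graph is a disjoint union of small graphs, this is a case of the generalized concatenation of Grassl, Shor, Smith, Smolin, and Zeng~\cite{GSSSZ}.

\item Behrend's use of the convexity of the Euclidean norm to exclude linear relations~\cite{Beh}. Yekhanin~\cite{Yek} applied it to codes by placing the locators on a sphere.

\item The polynomial method for cap sets~\cite{CLP,EG}, which is used in~\cite{Yek} to bound linear codes of distance four.
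\end{itemize}

We quote two theorems. The first is needed only for distances larger than four. Let $A_K(n,d)$ be the largest size of a classical code of length $n$ and Hamming distance at least $d$ over an alphabet of size $K$.

\begin{theorem}[{\cite[Theorem 1.1]{Yek}}]
\label{thm:yek}
For fixed integers $K\ge2$ and $d\ge4$ there is a constant $C$ such that, for all large $n$,
$$
A_K(n,d)\ge\frac{K^n}{n^{d-3}\exp(C\sqrt{\log n})}.
$$
\end{theorem}

For a prime $p$ let
$$
\theta_p=\min_{0<x<1}\frac{1+x+\cdots+x^{p-1}}{x^{(p-1)/3}},\qquad
\gamma_p=\frac{\log p}{\log\theta_p}.
$$
We have $1<\theta_p<p$, and so $\gamma_p>1$. In particular, $\theta_2=3\cdot2^{-2/3}$ and $\gamma_2=1.0889\ldots$.

\begin{theorem}[\cite{BCC}]
\label{thm:sumfree}
Let $(a_i,b_i,c_i)$, $i\in I$, be triples of vectors in $\F_p^{\rho}$ such that $a_i+b_j+c_k=0$ if and only if $i=j=k$. Then $|I|\le3\theta_p^{\rho}$.
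\end{theorem}

\section{Colorings for Three Clusters}
\label{sec:classical}

In this section all codes are classical. The positions form the array $\cA=\{0,\ldots,n-1\}^D$, where $n\ge2$ and $N=n^D$. The symbols are the integers $0,\ldots,q-1$. A {\it $b$-cluster} is a set of positions contained in a box of side $b$. We want a code in which the set of positions where two distinct codewords differ is never covered by three $b$-clusters.

In~\cite{Yek} each position has its own point on a sphere. This is not suitable for clusters, since we need neighboring positions to have neighboring locators. We therefore use all the points of a grid and record the squared norm as an additional check.

\subsection{The component codes}

Let
$$
B=b^D,\quad\beta=Db,\quad\Lambda=3q^B,\quad R=(3\Lambda+1)\beta .
$$
These are constants. Let also
$$
m=\lceil\sqrt{\log n}\,\rceil,\quad P=\lceil n^{1/m}\rceil,\quad M=Dm .
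$$
Each position $i=(i_1,\ldots,i_D)$ receives three colors.

\begin{itemize}
\item The {\it pattern color} is
$$\kappa(i)=\sum_{j=1}^D(i_j\bmod b)\,b^{j-1}.$$
It lies in $\{0,\ldots,B-1\}$ and is injective on every $b$-cluster. We write $w(i)=q^{\kappa(i)}$.

\item Let $g_0,\ldots,g_{P^m-1}$ be a Hamiltonian path in the grid $\{0,\ldots,P-1\}^m$, e.g., the reflected Gray code. Consecutive points are at Euclidean distance one. The {\it locator} is
$$v(i)=(g_{i_1},\ldots,g_{i_D})\in\{0,\ldots,P-1\}^M.$$
The map $v$ is injective, and $\norm{v(i)-v(i')}\le\beta$ whenever $i$ and $i'$ lie in one $b$-cluster.

\item The {\it local color} $\xi(i)$ is obtained by reducing the entries of $v(i)$ modulo $2R+1$ and reading them as the digits of an integer in base $2R+1$. Thus, $0\le\xi(i)<(2R+1)^M$.
\end{itemize}

Let $\ell$ be the least prime larger than both $q$ and $(2R+1)^M$. The {\it syndrome} of a word $x=(x_i)_{i\in\cA}$ consists of
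\begin{align*}
s_0(x)&=\textstyle\sum_i x_iw(i) &&\bmod\Lambda,\\
s_1(x)&=\textstyle\sum_i x_iw(i)v(i) &&\bmod\Lambda P,\\
s_2(x)&=\textstyle\sum_i x_iw(i)\norm{v(i)}^2 &&\bmod\Lambda MP^2,\\
s_{3,j}(x)&=\textstyle\sum_i x_i\xi(i)^j &&\bmod\ell,\quad0\le j<3B,
\end{align*}
where $s_1$ is reduced entrywise and $0^0=1$. Only $s_1$ is large. The other components have $O(\sqrt{\log N})$ bits together.

\subsection{Detection of three clusters}

Let $x\ne x'$ be two words which differ on a set $T$ covered by three $b$-clusters. Partition $T$ into nonempty $b$-clusters $T_1,\ldots,T_h$, where $h\le3$. Let
$$
\lambda_i=(x_i-x'_i)w(i),\qquad c_k=\sum_{i\in T_k}\lambda_i .
$$
The first lemma shows that the single integer $c_k$ registers any pattern in $T_k$.

\begin{lemma}
\label{lem:charge}
We have $c_k\ne0$ for each $k$, and $\sum_{i\in T}|\lambda_i|<\Lambda$.
\end{lemma}
\begin{IEEEproof}
The pattern colors in $T_k$ are distinct. If $\kappa$ is the largest of them, then its term in $c_k$ has absolute value at least $q^\kappa$. The other terms add up to at most $(q-1)\sum_{j<\kappa}q^j=q^\kappa-1$ in absolute value. Hence, $c_k\ne0$. The same estimate gives $\sum_{i\in T_k}|\lambda_i|\le q^B-1$.
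\end{IEEEproof}

\begin{lemma}
\label{lem:convex}
If $x$ and $x'$ agree in $s_0$, $s_1$, and $s_2$, then all the locators $v(i)$, $i\in T$, lie in one Euclidean ball of radius $R$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:charge}, the difference between the two sums in each of these checks is smaller in absolute value than the modulus. Therefore, over the integers,
\begin{equation}
\label{eq:moments}
\sum_{i\in T}\lambda_i=0,\quad\sum_{i\in T}\lambda_iv(i)=0,\quad\sum_{i\in T}\lambda_i\norm{v(i)}^2=0.
\end{equation}
The integers $c_1,\ldots,c_h$ are nonzero and their sum is zero. Hence, $h\in\{2,3\}$, and one of them differs in sign from all the others. After renumbering, and exchanging $x$ with $x'$ if necessary, we have $c_1<0$ and $c_k\ge1$ for $k\ge2$.

Choose a locator $v_k$ of some position in $T_k$. Let $u_k=v_k-v_1$ and $U=\max_k\norm{u_k}$. For $i\in T_k$ let $e_i=v(i)-v_k$, so that $\norm{e_i}\le\beta$. Expanding the square and using (\ref{eq:moments}) gives
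$$
\sum_{i\in T}\lambda_i\norm{v(i)-v_1}^2=0 .
$$
We substitute $v(i)-v_1=u_k+e_i$ and recall that $u_1=0$, to obtain
$$
\sum_{k=2}^hc_k\norm{u_k}^2=-\sum_{k=1}^h\sum_{i\in T_k}\lambda_i\left(2\langle u_k,e_i\rangle+\norm{e_i}^2\right).
$$
The left side is at least $U^2$, and the right side is at most $\Lambda(2\beta U+\beta^2)$. If $U>\beta$ this gives $U^2\le3\Lambda\beta U$. So in any case $U\le3\Lambda\beta$, and $\norm{v(i)-v_1}\le U+\beta\le R$ for all $i\in T$.
\end{IEEEproof}

\begin{lemma}
\label{lem:distinct}
The words $x$ and $x'$ have different syndromes.
\end{lemma}
\begin{IEEEproof}
Suppose that the syndromes are equal. The locators of two different positions in $T$ are distinct, and by Lemma~\ref{lem:convex} their entries differ by at most $2R$. Thus, the local colors $\xi(i)$, $i\in T$, are distinct elements of $\F_\ell$. Since $|T|\le3B$, the equations
$$
\sum_{i\in T}(x_i-x'_i)\xi(i)^j\equiv0\pmod\ell,\qquad0\le j<|T|,
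$$
form a nonsingular Vandermonde system. Hence, $\ell$ divides $x_i-x'_i$ for each $i\in T$. This is impossible, since $0<|x_i-x'_i|<\ell$.
\end{IEEEproof}

\begin{theorem}
\label{thm:classical}
There is a $q$-ary code $\cC$ on $\cA$ with
$$|\cC|\ge q^NN^{-1}\exp(-O(\sqrt{\log N}))$$
such that the positions in which two distinct codewords differ cannot be covered by three $b$-clusters.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:distinct}, the words with any given syndrome form such a code. The number of syndromes is at most
$$
\Lambda\cdot(\Lambda P)^M\cdot\Lambda MP^2\cdot\ell^{3B}.
$$
Since $P\le2n^{1/m}$, we have $P^M\le2^MN$ and $P^2\le4\exp(2\sqrt{\log n})$. By Bertrand's postulate $\ell=\exp(O(M))$. Finally, $M=O(\sqrt{\log N})$. So there are at most $N\exp(O(\sqrt{\log N}))$ syndromes, and we take the most frequent one.
\end{IEEEproof}

\section{From Bursts to Quantum Errors}
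\label{sec:quantum}

We now choose a basis of $(\C^q)^{\otimes N}$ in which every error of small weight acts as a nonzero shift near its own support. The two lemmas below are standard in the theory of graph states~\cite{CSSZ,LYGG}. We include proofs, since we need them for every $q$ and every large length.

\subsection{Graph states}

Let $\Gamma$ be a graph on the $N$ positions, identified with its adjacency matrix. Let $f(z)=\sum z_iz_j$, where the sum is over the edges $\{i,j\}$ of $\Gamma$. For $x\in\Z_q^N$ define
$$
\ket{x}_\Gamma=q^{-N/2}\sum_{z\in\Z_q^N}\omega^{f(z)+x\cdot z}\ket{z}.
$$
These vectors form an orthonormal basis. Since $f(z-u)=f(z)-z\cdot\Gamma u+f(u)$, we have, up to a phase,
\begin{equation}
\label{eq:shift}
Z^yX^u\ket{x}_\Gamma=\ket{x+y-\Gamma u}_\Gamma .
\end{equation}
We call $y-\Gamma u$ the {\it shift} of the error. A graph is {\it $\Delta$-good} if its minimum degree is at least $\Delta$ and it has no cycles of length three or four.

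\begin{lemma}
\label{lem:shift}
If $\Gamma$ is $\Delta$-good, then every error $Z^yX^u$ of weight between $1$ and $\Delta$ has a nonzero shift.
\end{lemma}
\begin{IEEEproof}
Suppose that $y=\Gamma u$ and $(u,y)\ne(0,0)$. Then $u_i\ne0$ for some $i$. To each neighbor $j$ of $i$ we assign a position in the support of the error. If $y_j\ne0$, we assign $j$ itself. Otherwise $(\Gamma u)_j=0$, so $j$ has a neighbor $i'\ne i$ with $u_{i'}\ne0$, and we assign $i'$.

There are no triangles, so such an $i'$ is not a neighbor of $i$. There are no cycles of length four, so different neighbors $j$ give different positions $i'$. Thus, the assigned positions are distinct and different from $i$, and the weight is at least $\Delta+1$.
\end{IEEEproof}

\begin{lemma}
\label{lem:graphs}
A $\Delta$-good graph exists on any number of vertices which is at least $m_0=2^{\Delta+3}$.
\end{lemma}
\begin{IEEEproof}
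For $h\ge2^{\Delta+2}$ take the vertex set $\Z_h\times\{0,1\}$, and join $(i,0)$ to $(i+2^j,1)$ for $0\le j\le\Delta$. This graph is bipartite and $(\Delta+1)$-regular. A cycle of length four would give
$$2^{j_1}+2^{j_3}\equiv2^{j_2}+2^{j_4}\pmod h,\qquad j_1\notin\{j_2,j_4\}.$$
Both sides are smaller than $h$, so they are equal as integers. This forces $\{j_1,j_3\}=\{j_2,j_4\}$, a contradiction. The even orders are now covered, and deleting one vertex gives the odd orders.
\end{IEEEproof}

For $n\ge m_0$, split each line of $\cA$ in the first direction into intervals of lengths between $m_0$ and $2m_0-1$. Place a $\Delta$-good graph on each interval, and let $\Gamma_\Delta$ be their disjoint union. It is $\Delta$-good. The shift of an error is supported on the intervals which meet the support of the error.

\subsection{Clusters in multidimensional arrays}

\begin{theorem}
\label{thm:clusters}
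For all $q\ge2$, $D\ge1$, $b\ge1$, and all large $n$, there is a quantum code on the array $\cA$ which detects every union of three $b$-clusters and has redundancy at most $\log_qN+O(\sqrt{\log N})$. The code has distance at least four.
\end{theorem}
\begin{IEEEproof}
Let $\Delta=3b^D$, $\Gamma=\Gamma_\Delta$, and $b'=b+4m_0$. Let $\cC$ be the code of Theorem~\ref{thm:classical} for $b'$-clusters, viewed as a subset of $\Z_q^N$. Define
$$
\cQ=\operatorname{span}\{\ket{x}_\Gamma~:~x\in\cC\}.
$$
Then $\dim\cQ=|\cC|$, which gives the claimed redundancy.

Let $E=Z^yX^u$ be an error other than the identity, supported on three $b$-clusters. Its weight is at most $\Delta$, so by Lemma~\ref{lem:shift} its shift is nonzero. The intervals which meet a $b$-cluster lie in a $b'$-cluster, so the shift is supported on three $b'$-clusters. Therefore, $x+y-\Gamma u\notin\cC$ for every $x\in\cC$, and (\ref{eq:shift}) gives $\Pi E\Pi=0$. Finally, any three positions form a union of three $b$-clusters.
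\end{IEEEproof}

\noindent{\bf Remark:} The code is pure, since $\Pi E\Pi=0$ for each of these errors. It corrects one cluster-error together with the erasure of a second cluster. For $D=b=1$ it is an ordinary code of distance four, of any large length $N$.

\subsection{Larger distances}

For larger distances we treat each interval as one symbol. The next theorem is a direct combination of the concatenation of~\cite{GSSSZ} with Theorem~\ref{thm:yek}.

\begin{theorem}
\label{thm:distance}
For all $q\ge2$, $d\ge4$, and all large $N$, there is a quantum code of length $N$ and distance at least $d$ whose redundancy is at most $(d-3)\log_qN+O(\sqrt{\log N})$.
\end{theorem}
\begin{IEEEproof}
Let $D=1$, $\Delta=d-1$, and $\Gamma=\Gamma_\Delta$. Let $L$ be the number of intervals, so that $N/(2m_0)\le L\le N$, and let $K=q^{2m_0}$. Identify the $q$-ary words on each interval with distinct elements of $\Z_K$. Then $\Z_q^N$ becomes a subset of $\Z_K^L$.

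Take a code in $\Z_K^L$ of distance at least $d$ and size $A_K(L,d)$. A uniformly random translate of it contains, on average, $q^NA_K(L,d)/K^L$ words of $\Z_q^N$. By Theorem~\ref{thm:yek}, there is thus a set $\cC\subseteq\Z_q^N$ of size at least $q^NN^{3-d}\exp(-O(\sqrt{\log N}))$ in which any two distinct words differ in at least $d$ intervals.

Let $\cQ$ be spanned by the vectors $\ket{x}_\Gamma$, $x\in\cC$. An error $E=Z^yX^u$ of weight between $1$ and $d-1$ has a nonzero shift supported on at most $d-1$ intervals. By (\ref{eq:shift}), $\Pi E\Pi=0$.
\end{IEEEproof}

\noindent{\bf Remark:} For small $q$ and $d\ge5$, known stabilizer codes can be as good or better. For example, the coefficient $2$ at distance five is already attained for qubits. We do not know of an earlier family which attains it for $q\ge3$.

\section{Lower Bounds on the Redundancy}
\label{sec:bounds}

\subsection{Arbitrary codes}

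The usual counting proof of the quantum Hamming bound applies only to nondegenerate codes. Extensions to degenerate codes are known through linear programming~\cite{AL,LX}. We need the bound only up to a constant factor, and in this form it has a short proof for every $q$.

\begin{theorem}
\label{thm:hamming}
For fixed $t$, every quantum code of length $N$ and distance at least $2t+1$ satisfies $\dim\cQ=O(q^N/N^t)$.
\end{theorem}
\begin{IEEEproof}
Let $\Omega=\{z\in\Z_q^N:\Pi\ket{z}\ne0\}$. Then $|\Omega|\ge\dim\cQ$, so we may assume that $|\Omega|>q^Ne^{-N/18}$.

For $y\in\{0,\ldots,q-1\}^N$ let $\chi_y$ be the function $z\mapsto\omega^{y\cdot z}$ on $\Omega$. These functions span all the functions on $\Omega$. Call $y$ {\it standard} if $\chi_y$ is not a linear combination of functions $\chi_{y'}$ with $y'$ lexicographically smaller than $y$. There are exactly $|\Omega|$ standard vectors, and their functions are linearly independent.

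The set of standard vectors is closed under decreasing entries. Indeed, suppose that $y$ is not standard and that $y+y''$ has entries at most $q-1$, where $y''\ge0$. Multiply the relation for $\chi_y$ by $\chi_{y''}$. Each $y'+y''$ precedes $y+y''$, and reducing its entries modulo $q$ can only decrease them. So $y+y''$ is not standard.

By Hoeffding's inequality, at most $q^Ne^{-N/18}$ vectors have weight at most $N/3$. Hence, some standard vector has weight larger than $N/3$. It follows that there is a set $\cT$ of $\binom{\lceil N/3\rceil}{t}$ standard binary vectors of weight $t$.

Since the distance is at least $2t+1$, for $y,y'\in\cT$ we have
$$\Pi(Z^y)^\dagger Z^{y'}\Pi=G_{yy'}\Pi$$
with a positive semidefinite matrix $G$. Suppose that $G\alpha=0$, and let $F=\sum_y\alpha_yZ^y$. Then $\Pi F^\dagger F\Pi=0$, and so $F\Pi=0$. As $F$ is diagonal, $\sum_y\alpha_y\chi_y$ vanishes on $\Omega$, which implies $\alpha=0$. Thus, $G$ is nonsingular.

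Let $\psi$ range over an orthonormal basis of $\cQ$. The Gram matrix of the vectors $Z^y\psi$, $y\in\cT$, is the tensor product of $G$ with an identity matrix. These vectors are therefore linearly independent, and $|\cT|\dim\cQ\le q^N$.
\end{IEEEproof}

\subsection{Stabilizer codes}

Let $q=p^e$, where $p$ is a prime. We recall the facts which we need~\cite{CRSS,KKKS}. Modulo phases, the Pauli operators form the vector space $\F_p^{2eN}$, with $2e$ coordinates for each position. A stabilizer code is described by a subspace $\cS$ of commuting operators. If $\dim\cS=\rho$, then $\dim\cQ=q^N/p^\rho$, and there is a linear syndrome map $\sigma:\F_p^{2eN}\to\F_p^\rho$. A Pauli error with zero syndrome which is not in $\cS$ does not act on $\cQ$ as a scalar, and so it is not detected.

We prove the bound for words which consist of several segments. The case $s=1$ is the case of distance four.

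\begin{theorem}
\label{thm:stabilizer}
There is a constant $C_p$ with the following property. Let $s\ge1$ and $\nu\ge6$, and partition $N=s\nu$ positions into $s$ segments of size $\nu$. Suppose that a stabilizer code detects every set with at most three positions in each segment. Then its redundancy is at least $s(\gamma_p\log_q\nu-C_p)$.
\end{theorem}
\begin{IEEEproof}
We first remove the effect of degeneracy. There are $\rho$ coordinates of $\F_p^{2eN}$ on which the projection of $\cS$ is injective. Let $J$ be the set of positions to which they belong. Then $|J|\le\rho$, and the only element of $\cS$ which vanishes on $J$ is zero.

Call a segment {\it good} if at least $\nu/2$ of its positions are outside $J$. At most $2\rho/\nu$ segments are not good. Let $I$ be the set of all ways to choose one position outside $J$ in each good segment. Then
$$|I|\ge(\nu/2)^{s-2\rho/\nu}.$$

Fix two linearly independent vectors $\mathsf{x},\mathsf{z}\in\F_p^{2e}$; for qubits these are the errors $X$ and $Z$. For $i\in I$, let $\mathsf{x}_i$ be the error which equals $\mathsf{x}$ at the chosen positions and zero elsewhere. Define $\mathsf{z}_i$ in the same way, and put
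$$
a_i=\sigma(\mathsf{x}_i),\qquad b_i=\sigma(\mathsf{z}_i),\qquad c_i=-a_i-b_i .
$$
Suppose that $a_i+b_j+c_k=0$. Then the error
$$
\varepsilon=(\mathsf{x}_i-\mathsf{x}_k)+(\mathsf{z}_j-\mathsf{z}_k)
$$
has zero syndrome. It occupies at most three positions in each segment, so it is detected, and hence $\varepsilon\in\cS$. It vanishes on $J$, so $\varepsilon=0$. Since $\mathsf{x}$ and $\mathsf{z}$ are independent, $i=k$ and $j=k$.

Theorem~\ref{thm:sumfree} now gives $(\nu/2)^{s-2\rho/\nu}\le3\theta_p^\rho$. Let $\eta=\frac{2}{\nu}\log\frac{\nu}{2}$. Taking logarithms and using $\log3\le s\log3$, we get
$$
\frac{\rho}{s}\ge\frac{\log(\nu/6)}{\log\theta_p+\eta}
\ge\frac{\log(\nu/6)}{\log\theta_p}-\frac{\eta\log(\nu/6)}{(\log\theta_p)^2}.
$$
The last term is bounded uniformly in $\nu$. The redundancy is $\rho\log_qp$, and the claim follows.
\end{IEEEproof}

\section{The Gap between the Two Classes}
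\label{sec:gap}

Theorems~\ref{thm:clusters}, \ref{thm:distance}, and~\ref{thm:hamming} determine the leading term of the redundancy at distances four and five.

\begin{theorem}
\label{thm:optimal}
For every $q\ge2$, the least redundancy of a quantum code of length $N$ is $\log_qN+O(\sqrt{\log N})$ at distance four, and $2\log_qN+O(\sqrt{\log N})$ at distance five. The first expression is also the least redundancy for the detection of three $b$-clusters in a $D$-dimensional array.
\end{theorem}

Next, we compare Theorem~\ref{thm:clusters} with the case $s=1$ of Theorem~\ref{thm:stabilizer}.

\begin{theorem}
\label{thm:gap}
Let $q$ be a power of a prime $p$. For all large $N$ there is a quantum code of length $N$ and distance at least four whose dimension is at least
$$N^{\gamma_p-1}\exp(-O(\sqrt{\log N}))$$
times that of every stabilizer code of length $N$ and distance at least four. For qubits, the ratio exceeds $N^{0.088}$ for all large $N$.
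\end{theorem}

The same comparison holds for three clusters, since a code which detects them has distance at least four.

The gain in Theorem~\ref{thm:gap} is a logarithmic number of qudits. It becomes linear when errors recur along the word. Consider the following channel $\Phi_\nu$ on $\nu$ qudits. It chooses two positions uniformly at random, applies a uniformly random Pauli operator to each of them, and reveals the first position to the receiver. Thus, there is one erasure and at most one further error.

\begin{theorem}
\label{thm:rate}
Let $q$ be a power of a prime $p$. For every $s\ge1$, there is a zero-error code for $s$ uses of $\Phi_\nu$ which carries at least
$$\nu-\log_q\nu-O(\sqrt{\log\nu})$$
qudits per use. Every zero-error stabilizer code carries at most
$$\nu-\gamma_p\log_q\nu+O(1)$$
qudits per use. The implied constants do not depend on $s$. Hence, for each sufficiently large fixed $\nu$, stabilizer codes do not attain the zero-error quantum capacity of $\Phi_\nu$.
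\end{theorem}
\begin{IEEEproof}
By the conditions of Knill and Laflamme~\cite{KL}, a code has zero error if and only if it detects $E^\dagger F$ for all possible errors $E$ and $F$ with the same revealed positions. These products are exactly the Pauli operators with weight at most three in each segment. The $s$-th tensor power of a code of distance four detects all of them, so Theorem~\ref{thm:clusters} gives the first claim. The second claim is Theorem~\ref{thm:stabilizer}.
\end{IEEEproof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We have established the following.

\begin{enumerate}
\item The optimal coefficient of $\log_qN$ in the redundancy of a quantum code is $1$ at distance four and $2$ at distance five, for every $q$.

\item The coefficient $1$ suffices also for three clusters in an array of any fixed dimension.

\item At distance four, stabilizer codes are smaller than optimal codes by a power of the length. On a memoryless channel this becomes a gap in the zero-error rate.
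\end{enumerate}

The results are asymptotic. The constants in the construction are large, and we make no claim for short lengths. We also do not know whether the term $O(\sqrt{\log N})$ can be replaced by a constant.

The exact size of the gap remains open. For qubits we have shown only that the coefficient of stabilizer codes at distance four is at least $1.0889$. We do not know whether there is a similar separation at distance five or more.

Finally, for $d\ge6$ the coefficient $d-3$ of Theorem~\ref{thm:distance} does not meet the lower bound $\lfloor\frac{d-1}{2}\rfloor$. The proof of that theorem shows that any improvement for classical codes over all fixed alphabets carries over to quantum codes. It would be interesting to know whether quantum codes can do better than this reduction allows.

\end{document}
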